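\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\nn}{\nonumber\\}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\ep}{\epsilon}
\newcommand{\cG}{{\cal G}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cA}{{\cal A}}
\begin{document}

\title{Two-loop threshold corrections to the Higgs bilinear terms\\
in the supersymmetric seesaw model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We match the supersymmetric type I seesaw model onto the MSSM at two loops.
The decoupling constants of all light chiral superfields are obtained in closed
form, including the finite terms, for any number of generations, arbitrary
Majorana masses and arbitrary complex Yukawa matrices. Together with a two-loop
Fayet-Iliopoulos term, which we also compute, they determine the two-loop
threshold corrections to $\mu$, $B$, the scalar masses and the trilinear couplings
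for general soft breaking terms. When the sneutrino B-parameter $B_N$ is hundreds
of TeV, the three-loop term proportional to $|B_N|^2$ is of the same order as the
ordinary one-loop threshold. We derive this term for one generation, neglecting
the bottom and tau Yukawa couplings, and so obtain the Higgs bilinear terms at
next-to-leading order in that regime. The results are checked against the
renormalization group equations and, in the gauge sector, by an independent
calculation in components.
\end{abstract}
\maketitle

\section{Introduction}

In the supersymmetric (SUSY) version of the type I seesaw model \cite{seesaw}, the
right-handed (RH) neutrinos are far too heavy to be produced. They nevertheless
shift the soft terms of the minimal supersymmetric standard model (MSSM) by
amounts which are not suppressed by their masses. Farzan pointed out that the
sneutrino B-parameter $B_N$ feeds into the slepton and Higgs mass parameters
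\cite{Farzan}. Kang, Kato, Morozumi and Yokozaki \cite{KKMY} obtained, for one
generation,
\begin{equation}
\delta m_{H_2}^2=\frac{Y_\nu^2}{8\pi^2}\left[m_{N}^2+\re(A_\nu B_N^*)\right],
\qquad
\delta B=\frac{Y_\nu^2}{16\pi^2}B_N ,
\label{old}
\end{equation}
and proposed that $B_N$ of several hundred TeV lowers the Higgsino mass $\mu$.

The one-loop matching is now known completely. Giudice, Paradisi and Strumia
\cite{GPS} gave it for general flavor structure. A diagrammatic treatment is found
in Ref.~\cite{KMY}, and the matching of the supersymmetric couplings in
Ref.~\cite{AC}. At two loops, the term proportional to $|B_N|^2$ is known for
universal $B_N$. It follows from one-loop anomalous dimensions, as in other models
with messenger-matter couplings \cite{GR,CP,MNY,ES}, and was applied to RH
neutrinos by Kim, Mo and Seo \cite{KMS}. To our knowledge the rest of the two-loop
matching has not been computed. It requires the finite parts of two-loop graphs,
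which renormalization group equations (RGEs) do not determine.

Higher orders are especially relevant for large $B_N$. Let $\kappa=1/(16\pi^2)$,
and let $m$ be the size of the other soft terms. For $\kappa B_N\sim m$, the
corrections to scalar masses squared fall into a leading order (LO) and a
next-to-leading order (NLO) as follows:
\begin{equation}
{\rm LO}:\ \ \kappa mB_N,\ \ \kappa^2|B_N|^2;\qquad
{\rm NLO}:\ \ \kappa m^2,\ \ \kappa^2mB_N,\ \ \kappa^3|B_N|^2 .
\label{counting}
\end{equation}
The works above contain the LO terms and the first of the NLO terms.

In this paper we compute the two-loop matching of the chiral sector for general
flavor structure. The main results are Eqs.~(\ref{zH2})--(\ref{zrest}),
(\ref{xi}) and (\ref{master}). We then derive the three-loop $|B_N|^2$ term for
one generation, Eq.~(\ref{three}), which completes the list in
Eq.~(\ref{counting}). The methods are established ones: the two-loop effective
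K\"ahler potential \cite{NN}, and analytic continuation into superspace
\cite{Yamada,GR,AGLR}. The latter was used for the seesaw model at one loop in
Ref.~\cite{GPS}, and for minimal gauge mediation at NLO in Ref.~\cite{AGLR}.

The plan is as follows. Section II gives the two-loop decoupling constants, and
section III the resulting soft terms. In section IV we check the result with RGEs
and extend it to three loops. Section V deals with electroweak symmetry breaking,
and section VI concludes. The loop integrals, the component calculation and the
Fayet-Iliopoulos (FI) term are treated in the Appendices.

\section{The Effective K\"ahler Potential at Two Loops}

We first work with unbroken SUSY. The superpotential is
\begin{equation}
W=N^TY_\nu L\cdot H_2+\tfrac12N^TMN+E^TY_eL\cdot H_1
+u^TY_uq\cdot H_2+d^TY_dq\cdot H_1+\mu H_1\cdot H_2 .
\end{equation}
In the basis $M={\rm diag}(M_i)$ with $M_i>0$, we define
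\begin{gather}
x_i=M_i^2,\qquad \ell_i=\ln\frac{M_i^2}{Q^2},\qquad
\delta_{ij}=\ln\frac{M_i}{M_j},\nn
h=Y_\nu Y_\nu^\dagger,\qquad \eta=Y_\nu Y_e^\dagger Y_eY_\nu^\dagger,\qquad
G=\tfrac12(3g^2+g'^2).
\end{gather}
We use dimensional reduction in $4-2\ep$ dimensions with modified minimal
subtraction. Unbarred parameters are those of the seesaw model at the scale $Q$,
and barred ones are those of the MSSM at the same scale. Terms which vanish as
$M_i\to\infty$ are dropped.

Integrating out $N$ turns the kinetic term of each light superfield into
$\Phi^\dagger\zeta_\Phi\Phi$. To find $\zeta_\Phi$ we expand all graphs in the
external momenta and light masses before integration \cite{CKS}. Graphs without a
heavy line are then scaleless and vanish. The remaining graphs are local
$d^4\theta$ integrals, so they do not correct the superpotential \cite{GSR}.

With $\int_k=16\pi^2(e^{\gamma_E}Q^2/4\pi)^\ep\int d^{4-2\ep}k/(2\pi)^{4-2\ep}$
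and Euclidean momenta, the integrals that occur are
\begin{gather}
\Pi(k;x)=\int_l\frac{1}{(l^2+x)(k+l)^2},\qquad \Pi(k)=\Pi(k;0),\qquad
b_i=\int_k\frac{1}{k^2(k^2+x_i)},\nn
J_i=\int_k\frac{\Pi(k)}{k^2(k^2+x_i)},\qquad
\tilde J_i=\int_k\frac{\Pi(k;x_i)}{k^4},\nn
U_{ij}=\int_k\int_l\frac{1}{k^2(k^2+x_i)\,l^2(l^2+x_j)\,(k+l)^2}.
\end{gather}
The one-loop corrections to the kinetic terms of $H_2$ and $L$ are
$\kappa\sum_ih_{ii}b_i$ and $\kappa Y_\nu^\dagger\,{\rm diag}(b_i)Y_\nu$.

Consider the two-loop graphs without vector lines. In a background of light
superfields, they sum to the sunset supergraph \cite{NN}
\begin{equation}
K^{(2)}=\frac{\kappa^2}{6}\,W_{abc}W^*_{a'b'c'}\int_k\int_l
\Delta_{aa'}(k)\Delta_{bb'}(l)\Delta_{cc'}(k+l),\qquad
\Delta=(k^2+{\cal M}^\dagger{\cal M})^{-1},
\label{sunset}
\end{equation}
where subscripts on $W$ denote derivatives and ${\cal M}_{ab}=W_{ab}$. Give one
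component of $H_2$ the value $v$, and let $\nu_\alpha$ be the component of
$L_\alpha$ that couples to it. To second order in $v$, the propagators change by
\begin{align}
\delta\Delta_{N_iN_j}&=-|v|^2\,\frac{h_{ji}-M_iM_jh_{ij}/k^2}{(k^2+x_i)(k^2+x_j)},
\nn
\delta\Delta_{\nu_\alpha\nu_\beta}&=-|v|^2\sum_i
\frac{Y^*_{\nu i\alpha}Y_{\nu i\beta}}{k^2(k^2+x_i)},\qquad
\delta\Delta_{N_i\nu_\alpha}=-\frac{M_iY_{\nu i\alpha}v}{k^2(k^2+x_i)}.
\label{props}
\end{align}
The first enters the $NLH_2$ sunset with a factor 2 from the doublet loop. The
second enters both the $NLH_2$ and the $ELH_1$ sunsets. The third enters the
$NLH_2$ sunset together with its conjugate, and gives $h_{ij}^2M_iM_jU_{ij}$.
After partial fractions, the coefficient of $\kappa^2|v|^2$ is
\begin{align}
\Sigma_{H_2}^{Y}={}&\sum_{ij}|h_{ij}|^2
\left[-2\,\frac{x_iJ_i-x_jJ_j}{x_i-x_j}-J_i+x_jU_{ij}\right]\nn
&+\sum_{ij}h_{ij}^2M_iM_j\left[U_{ij}-2\,\frac{J_i-J_j}{x_i-x_j}\right]
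-\sum_i\eta_{ii}J_i .
\label{bareH}
\end{align}
A background of $L$ mixes $N$ with $H_2$ instead, and the $uqH_2$ sunset takes the
place of the $ELH_1$ sunset. The same steps give
\begin{align}
(\Sigma_L^Y)_{\alpha\beta}={}&\sum_{ij}Y^*_{\nu i\alpha}Y_{\nu j\beta}
\left\{-2h_{ij}\frac{x_iJ_i-x_jJ_j}{x_i-x_j}
+h_{ji}M_iM_j\left[U_{ij}-2\,\frac{J_i-J_j}{x_i-x_j}\right]\right\}\nn
&-\sum_iY^*_{\nu i\alpha}Y_{\nu i\beta}
\Big[\sum_jh_{jj}(J_i-x_jU_{ij})+3\Tr(Y_u^\dagger Y_u)J_i\Big].
\end{align}
A background of $H_1$, $E$, $q$ or $u$ inserts a mass on the $L$ or $H_2$ line of
the $NLH_2$ sunset. This gives $-\tilde J_i$ times the coupling factor, for
example $\Sigma^Y_{H_1}=-\sum_i\eta_{ii}\tilde J_i$.

Graphs with a vector line contribute only to $H_2$ and $L$. In the supersymmetric
Feynman gauge the one-loop gauge self-energy of a doublet is $-\kappa G\,\Pi(k)$.
There are three kinds of two-loop graph.
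\begin{enumerate}
\item The gauge self-energy is inserted on the internal doublet line. This gives
$GJ_i$.
\item The neutrino self-energy is inserted in the one-loop gauge graph. This gives
$G\tilde J_i$.
\item The vector line joins one of the two external legs to the internal doublet.
The denominator is $k^4(k+l)^2l^2(l^2+x_i)$. The identity
$D^2\bar D^2D^2=-l^2D^2$, applied across the Yukawa vertex with the external leg,
cancels $1/l^2$. The group factor is opposite to that of the second graph because
$L\cdot H_2$ is a singlet. Each of these two graphs gives $-G\tilde J_i$.
\end{enumerate}
The gauge contribution is therefore obtained from the one-loop expressions by
\begin{equation}
b_i\ \to\ \kappa\,G\,(J_i-\tilde J_i).
\label{gauge}
\end{equation}
Appendix B derives this a second time, in components.

We now renormalize. We keep $W$ fixed and put all counterterms in the kinetic
terms. The bare kinetic matrix of the seesaw model plus the graphs above must
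equal the bare kinetic matrix of the MSSM,
\begin{equation}
\zeta_{a'a}-\frac{\kappa}{\ep}\left[\tfrac12W^*_{a'b'c'}W_{abc}\,
\zeta^{-1}_{bb'}\zeta^{-1}_{cc'}-G_a\zeta_{a'a}\right]+\cdots .
\label{bareEFT}
\end{equation}
Here the indices run over light fields, and $G_a=2\sum g^2C_2(a)$ equals $G$ for
$L$ and $H_{1,2}$. The one-loop counterterms of the seesaw model subtract $1/\ep$
from each bubble, so that $J_i\to J_i-b_i/\ep$. The one-loop part of $\zeta$,
which is proportional to $b_i-1/\ep$, must be kept to order $\ep$ inside the
bracket of Eq.~(\ref{bareEFT}). Up to pure poles, this gives
$\tilde J_i\to\tilde J_i+b_i/\ep$. From Appendix A,
\begin{align}
J_i-\frac{b_i}{\ep}&=-\frac1{2\ep^2}+\frac1{2\ep}+c_i,&
c_i&=\frac{\ell_i^2}{2}-2\ell_i+\frac52+\frac{\pi^2}{6},\nn
\tilde J_i+\frac{b_i}{\ep}&=\frac1{2\ep^2}+\frac1{2\ep}+\tilde c_i,&
\tilde c_i&=-\frac{\ell_i^2}{2}+\frac12-\frac{\pi^2}{6}.
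\label{poles}
\end{align}
The poles are independent of the masses, as they must be, and the two-loop
counterterms remove them. The integral $U_{ij}$ is finite:
\begin{equation}
M_iM_jU_{ij}=\psi(\delta_{ij}),\qquad
\psi(\delta)=\frac{\pi^2}{3}\cosh\delta-e^{-\delta}{\rm Li}_2(1-e^{2\delta})
-e^{\delta}{\rm Li}_2(1-e^{-2\delta}).
\label{psi}
\end{equation}

To write the result, we define
\begin{gather}
r_{ij}=\frac{\delta_{ij}}{\sinh\delta_{ij}},\qquad
R_{ij}=\psi(\delta_{ij})-(\ell_i+\ell_j-4)\,r_{ij},\qquad
\omega_{ij}=|h_{ij}|^2\cosh\delta_{ij}+\re(h_{ij}^2),\nn
S_{ij}=\frac{x_ic_i-x_jc_j}{x_i-x_j}
=\frac12\left[c_i+c_j+(\ell_i+\ell_j-4)\,r_{ij}\cosh\delta_{ij}\right].
\end{gather}
Using $c_i-c_j=(\ell_i+\ell_j-4)\delta_{ij}$ and symmetrizing Eq.~(\ref{bareH}) in
$i$ and $j$, we obtain
\begin{align}
\zeta_{H_2}={}&1+\kappa\sum_ih_{ii}(1-\ell_i)\nn
&+\kappa^2\Big\{\sum_{ij}\omega_{ij}R_{ij}-\sum_i(3h^2+\eta)_{ii}\,c_i
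+G\sum_ih_{ii}(c_i-\tilde c_i)\Big\},
\label{zH2}\\
(\zeta_L)_{\alpha\beta}={}&\delta_{\alpha\beta}
+\kappa\sum_iY^*_{\nu i\alpha}Y_{\nu i\beta}(1-\ell_i)
+\kappa^2\sum_{ij}Y^*_{\nu i\alpha}Y_{\nu j\beta}(h_{ji}R_{ij}-2h_{ij}S_{ij})\nn
&+\kappa^2\sum_iY^*_{\nu i\alpha}Y_{\nu i\beta}\Big\{G(c_i-\tilde c_i)
-(\Tr h+3\Tr Y_u^\dagger Y_u)\,c_i
+\sum_jh_{jj}\frac{M_j}{M_i}\psi(\delta_{ij})\Big\}.
\label{zL}
\end{align}
With $\tilde c={\rm diag}(\tilde c_i)$, the other fields have $\zeta_d=1$ and
\begin{align}
\zeta_{H_1}&=1-\kappa^2\Tr(\eta\tilde c),&
\zeta_E^T&=1-2\kappa^2Y_eY_\nu^\dagger\tilde c\,Y_\nu Y_e^\dagger,\nn
\zeta_q&=1-\kappa^2\Tr(h\tilde c)\,Y_u^\dagger Y_u,&
\zeta_u^T&=1-2\kappa^2\Tr(h\tilde c)\,Y_uY_u^\dagger .
\label{zrest}
\end{align}
These expressions are regular for degenerate masses, where $r=1$ and
$\psi=\pi^2/3$. Their one-loop parts agree with Ref.~\cite{GPS}. The rescaling
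$\Phi\to\zeta_\Phi^{-1/2}\Phi$ in the tree-level effective superpotential gives
the two-loop matching of the Yukawa couplings and of the neutrino mass operator.

\section{The Threshold Corrections to the Soft Terms}

We introduce the soft terms through the superfield couplings
\begin{gather}
Y_f\to Y_f+\theta^2T_f,\qquad M\to M+\theta^2F,\qquad \mu\to\mu(1+\theta^2B),\nn
Z_\Phi=1-\theta^2\bar\theta^2m_\Phi^2,\qquad
g^{-2}\to g^{-2}(1+\theta^2M_{\tilde W}+\bar\theta^2M_{\tilde W}^*),
\label{spurion}
\end{gather}
and likewise for the other gauge couplings. Here $Z_\Phi$ is the kinetic matrix.
For $T_\nu=A_\nu Y_\nu$ and $F=B_NM$ the signs are those of
Refs.~\cite{KKMY,GPS}. The sign of the gaugino masses is such that
$dA_\nu/d\ln Q$ contains $+6\kappa g^2M_{\tilde W}$.

We use the following result of Ref.~\cite{AGLR}. If the couplings in a
supersymmetric wave function are replaced by superfields, its $\theta$ components
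give the soft terms in the $\overline{\rm DR}'$ scheme \cite{DRp}, up to powers of
the soft terms over the heavy mass. Operators with two light chiral fields and
covariant derivatives on the couplings are power suppressed by dimensional
analysis. A K\"ahler term $H_1\cdot H_2$ is also suppressed, since the
Peccei-Quinn symmetry requires a factor $\mu$. Matter parity forbids mixing
between lepton and Higgs doublets.

One unsuppressed contribution to the scalar masses is not contained in the wave
functions. It is the hypercharge FI term, ${\cal L}\supset g'\xi D$, which adds
$g'^2y_\Phi\xi$ to the mass squared of a scalar of hypercharge $y_\Phi$. In
Appendix C we show that it first appears at two loops, where
\begin{equation}
\xi=\kappa^2\sum_i(1-2\ell_i)\left[Y_\nu(m_{H_2}^2-m_L^2)Y_\nu^\dagger\right]_{ii}.
\label{xi}
\end{equation}

The continuation reduces to ordinary differentiation. Replace $\theta^2$ in
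Eq.~(\ref{spurion}) by a complex number $z$, and normalize the fields. For
example, $Y_\nu$ and $M$ become
\begin{equation}
(Z_N^{-1/2})^T(Y_\nu+zT_\nu)Z_L^{-1/2}Z_{H_2}^{-1/2},\qquad
(Z_N^{-1/2})^T(M+zF)Z_N^{-1/2}.
\end{equation}
Let $\zeta_\Phi(z,\bar z)$ be Eqs.~(\ref{zH2})--(\ref{zrest}) evaluated for these
couplings, after rotating $N$ to the basis of positive masses. It is smooth in $z$
even for degenerate masses, because the integrands depend on $M$ only through $M$,
$M^\dagger$ and $(k^2+M^\dagger M)^{-1}$. Write
\begin{equation}
Z_\Phi^{1/2}\zeta_\Phi Z_\Phi^{1/2}=K_0+zK_1+\bar zK_1^\dagger+z\bar zK_2+\cdots .
\end{equation}
The redefinition $\Phi\to(1-\theta^2K_0^{-1}K_1)K_0^{-1/2}\Phi$ restores the form
of Eq.~(\ref{spurion}). Applied to $W$, it gives the trilinear and bilinear soft
terms. The scalar masses are
\begin{equation}
\bar m_\Phi^2=K_0^{-1/2}\left(K_1^\dagger K_0^{-1}K_1-K_2\right)K_0^{-1/2}
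+g'^2y_\Phi\,\xi .
\end{equation}
For the Higgs bilinear terms this means, with all quantities taken at $z=0$,
\begin{gather}
\bar\mu=\frac{\mu}{\sqrt{\zeta_{H_1}\zeta_{H_2}}},\qquad
\delta B\equiv\bar B-B=-\partial_z\ln(\zeta_{H_1}\zeta_{H_2}),\nn
\delta m^2_{H_{1,2}}\equiv\bar m^2_{H_{1,2}}-m^2_{H_{1,2}}
=-\partial_z\partial_{\bar z}\ln\zeta_{H_{1,2}}\mp\tfrac12g'^2\xi .
\label{master}
\end{gather}
No assumption on flavor or CP has been made. We now evaluate three cases.

\subsection{Flavor universal soft terms}

Let $T_f=A_fY_f$ and $F=B_NM$, and let each $m_\Phi^2$ be proportional to the unit
matrix at the scale $Q$. Define $\sigma_\nu=m_L^2+m_N^2+m_{H_2}^2$ and
$\sigma_e=m_L^2+m_E^2+m_{H_1}^2$. Write $G=\sum_\lambda G_\lambda$, with
$G_{\tilde W}=3g^2/2$ and $G_{\tilde B}=g'^2/2$.

Every $\ell_i$ is shifted by $zB_N+\bar zB_N^*+2z\bar zm_N^2$. A term $X$ of
$\ln\zeta_{H_{1,2}}$ is also multiplied by
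$\exp(z\cA+\bar z\cA^*+z\bar z\sigma)$, where $\cA$ and $\sigma$ depend on its
order in the couplings:
\begin{equation}
\begin{array}{c|cccc}
{\rm order}&\ Y_\nu^2\ &\ Y_\nu^4\ &\ Y_\nu^2G_\lambda\ &\ Y_\nu^2Y_e^2\\ \hline
\cA&A_\nu&2A_\nu&A_\nu-M_\lambda&A_\nu+A_e\\
\sigma&\sigma_\nu&2\sigma_\nu&\ \sigma_\nu+|M_\lambda|^2\ &\sigma_\nu+\sigma_e
\end{array}
\end{equation}
With $\partial=\sum_i\partial/\partial\ell_i$, this gives
\begin{align}
\partial_zX&=\cA X+B_N\partial X,\nn
\partial_z\partial_{\bar z}X&=(|\cA|^2+\sigma)X
+2\left[\re(\cA B_N^*)+m_N^2\right]\partial X+|B_N|^2\partial^2X .
\label{rule}
\end{align}
The derivatives needed are $\partial c_i=\ell_i-2$, $\partial\tilde c_i=-\ell_i$
and $\partial R_{ij}=-2r_{ij}$. In particular,
\begin{equation}
\delta m_{H_2}^2\supset\kappa^2|B_N|^2
\left[3\Tr h^2+(\Tr h)^2+\Tr\eta-(3g^2+g'^2)\Tr h\right].
\label{LO}
\end{equation}
This is the known LO term. We note that Eq.~(12) of the arXiv version of
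Ref.~\cite{KMS} has a single quartic trace with coefficient 4, and $g_1^2/5$ in
place of $g'^2=3g_1^2/5$. The quartic terms agree for one generation. The form in
Eq.~(\ref{LO}) is confirmed in section IV.

\subsection{One generation}

Let $a=|Y_\nu|^2$, $e=|Y_\tau|^2$ and $\ell=\ln(M_R^2/Q^2)$, where $M_R$ is the
Majorana mass. We write $f=\ln\zeta_{H_2}=\sum_n\kappa^nf_n$. Then
$f_1=a(1-\ell)$ and
\begin{equation}
f_2=a^2\Big(-2\ell^2+3\ell+\frac{\pi^2}{6}\Big)
+aG\Big(\ell^2-2\ell+2+\frac{\pi^2}{3}\Big)-ae\,c .
\label{f2}
\end{equation}
At $Q=M_R$, with $X_e=|A_\nu+A_e|^2+\sigma_\nu+\sigma_e$,
Eqs.~(\ref{master}) and (\ref{rule}) give
\begin{align}
\delta m_{H_2}^2={}&\kappa a\left[2\re(A_\nu B_N^*)+2m_N^2-\sigma_\nu-|A_\nu|^2\right]\nn
&+\kappa^2a^2\Big[4|B_N|^2-12\re(A_\nu B_N^*)-6m_N^2
-\frac{\pi^2}{3}(2|A_\nu|^2+\sigma_\nu)\Big]\nn
&+\kappa^2a\sum_\lambda G_\lambda\Big[-2|B_N|^2+4\re\{(A_\nu-M_\lambda)B_N^*\}+4m_N^2\nn
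&\hspace{3.2cm}-\Big(2+\frac{\pi^2}{3}\Big)
(|A_\nu-M_\lambda|^2+|M_\lambda|^2+\sigma_\nu)\Big]\nn
&+\kappa^2ae\Big[|B_N|^2-4\re\{(A_\nu+A_e)B_N^*\}-4m_N^2
+\Big(\frac52+\frac{\pi^2}{6}\Big)X_e\Big]\nn
&+\tfrac12\kappa^2ag'^2(m_{H_2}^2-m_L^2),
\label{mH2}\\
\delta m_{H_1}^2={}&-\kappa^2ae\Big[|B_N|^2+\Big(\frac{\pi^2}{6}-\frac12\Big)X_e\Big]
-\tfrac12\kappa^2ag'^2(m_{H_2}^2-m_L^2),
\label{mH1}\\
\delta B={}&\kappa a(B_N-A_\nu)-\kappa^2a^2\Big(3B_N+\frac{\pi^2}{3}A_\nu\Big)
+\kappa^2ae\left[3(A_\nu+A_e)-2B_N\right]\nn
&+\kappa^2a\sum_\lambda G_\lambda
\Big[2B_N-\Big(2+\frac{\pi^2}{3}\Big)(A_\nu-M_\lambda)\Big].
\label{dB}
\end{align}
The one-loop parts contain Eq.~(\ref{old}). The additional one-loop terms,
$-\sigma_\nu-|A_\nu|^2$ and $-A_\nu$, agree with Ref.~\cite{GPS}. In
Ref.~\cite{KKMY} they are absorbed by a non-minimal subtraction.

\subsection{Non-universal B-parameters}

Let $F={\rm diag}(B_iM_i)$ at the scale $Q$, with all other soft terms zero. The
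one-loop correction to $m_{H_2}^2$ vanishes, so the two-loop term is the leading
one. Now $\ell_i$ is shifted by $zB_i+\bar zB_i^*$. Removing the phases of the
masses also multiplies $h_{ij}^2$ by
$\exp[-z(B_i-B_j)/2+\bar z(B_i-B_j)^*/2]$. Equation (\ref{master}) gives
\begin{align}
\frac{\delta m_{H_2}^2}{\kappa^2}={}&\Big|\sum_ih_{ii}B_i\Big|^2
+\sum_i|B_i|^2(3h^2+\eta-2Gh)_{ii}
+2\sum_{ij}\im(h_{ij}^2)\im(B_iB_j^*)\,r_{ij}\nn
&+\sum_{ij}(|B_i|^2-|B_j|^2)\,(\omega_{ij}r_{ij})'\nn
&-\frac14\sum_{ij}|B_i-B_j|^2\left[(\omega_{ij}R_{ij})''-\re(h_{ij}^2)R_{ij}\right].
\label{nonuni}
\end{align}
A prime denotes $\partial/\partial\delta_{ij}$ at fixed $h$ and $\ell_i+\ell_j$.
The third term shows that $\im(h_{ij}^2)$, the combination which governs
unflavored leptogenesis, enters the Higgs mass when the $B_i$ have different
phases.

As a check, take $M_i\gg M_j$. Then $(r\cosh\delta)'\to1$ and
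$(R\cosh\delta)''\to2$, and the terms with $h_{ij}^2$ vanish. The total
coefficient of $|h_{ij}|^2$ tends to $4|B_i|^2+2\re(B_iB_j^*)$. It vanishes for
$B_i=0$, as it must when the heavier neutrino decouples supersymmetrically.

\section{Renormalization Group Equations and the Three-Loop Term}

We normalize the anomalous dimensions so that $d\ln|y|^2/d\ln Q^2$, for a Yukawa
coupling $y$, is the sum of the three $\gamma$'s. Then
\begin{equation}
\frac{df}{d\ln Q^2}=(\cD-\partial)f=\gamma_{H_2}-\bar\gamma_{H_2}.
\label{RG}
\end{equation}
The operator $\cD=\kappa\cD_1+\kappa^2\cD_2+\cdots$ describes the running of the
couplings and of $M$. It commutes with $\partial$, and $\bar\gamma_{H_2}$ is a
function of the MSSM couplings. The anomalous dimensions quoted below follow from
the general two-loop formulas of Ref.~\cite{MV}.

We first check Eq.~(\ref{zH2}) for general flavor. The one-loop RGEs are
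\begin{align}
\cD_1Y_\nu&=\tfrac12\left[(\Tr h+3\Tr Y_u^\dagger Y_u-2G)Y_\nu+3hY_\nu
+Y_\nu Y_e^\dagger Y_e\right],\nn
\cD_1M&=hM+Mh^T .
\end{align}
Since $\bar Y_u=Y_u(1-\kappa f_1/2+\cdots)$, the $\kappa^2$ coefficient of
$\gamma_{H_2}-\bar\gamma_{H_2}$ is
$-3\Tr h^2-\Tr\eta+3f_1\Tr Y_u^\dagger Y_u$. Applying $\cD_1$ to
$f_1=\Tr[h(1-\ln(MM^\dagger/Q^2))]$, we find that Eq.~(\ref{RG}) requires
\begin{equation}
\partial f_2=\sum_i(3h^2+\eta)_{ii}(2-\ell_i)+(\Tr h-2G)f_1
-2\sum_{ij}\omega_{ij}r_{ij}.
\end{equation}
Equation (\ref{zH2}) satisfies this identically. One more derivative gives
Eq.~(\ref{LO}).

By Eq.~(\ref{rule}), the wave function contributes $-|B_N|^2\partial^2f$ to
$\delta m_{H_2}^2$ at every order. At three loops Eq.~(\ref{RG}) gives
\begin{equation}
\partial^2f_3=\cD_1\partial f_2+\cD_2\partial f_1+\partial\bar\gamma_3 ,
\label{rec}
\end{equation}
where $\bar\gamma_3$ is the $\kappa^3$ coefficient of $\bar\gamma_{H_2}$ written
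in terms of the seesaw couplings. The three-loop anomalous dimensions themselves
drop out, because they do not depend on $\ell$.

We evaluate Eq.~(\ref{rec}) for one generation, with $t=|Y_t|^2$ and
$Y_b=Y_\tau=0$. Let $P=16g_3^2+\frac43g'^2$ and
$\dot G=\cD_1G=\frac12(3g^4+11g'^4)$. We have $\cD_1\ell=4a$ and
$\cD_na=a\beta_n$, where
\begin{equation}
\beta_1=4a+3t-2G,\qquad
\beta_2=-10a^2-9at-9t^2+Pt+4aG+2G^2+2\dot G .
\end{equation}
To the required order, the MSSM quantities are
\begin{align}
\bar\gamma_{H_2}&=\kappa(3\bar t-\bar G)
+\kappa^2(-9\bar t^{\,2}+P\bar t+G^2+\dot G)+\cdots,\nn
\bar t&=\frac{t}{\zeta_{H_2}\zeta_q\zeta_u}
=t\left[1-\kappa f_1+\kappa^2\left(\tfrac12f_1^2-f_2+3at\,\tilde c\right)\right],\nn
\bar G&=G-\tfrac12\kappa^2a(2\ell-1)(3g^4+g'^4).
\end{align}
The last line follows from Eq.~(\ref{gthr}). The three terms of Eq.~(\ref{rec})
are then
\begin{align}
\cD_1\partial f_2&=2a^2\beta_1(3-4\ell)-16a^3+a(\beta_1G+\dot G)(2\ell-2)+8a^2G,\nn
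\cD_2\partial f_1&=-a\beta_2,\nn
\partial\bar\gamma_3&=3at\left[a(5\ell-4)-G(2\ell-2)-3t\ell\right]
+at(P-18t)+a(3g^4+g'^4).
\end{align}
For $H_1$ only the last term of $\partial\bar\gamma_3$ is present.

A three-loop FI term proportional to $at|B_N|^2$ would contribute at the same
order. We compute it in Appendix C and find that it vanishes. The three-loop
$|B_N|^2$ terms are therefore
\begin{align}
\delta_3m_{H_2}^2={}&\kappa^3a|B_N|^2\Big[(32\ell-18)a^2+(9\ell-15)at+9(1+\ell)t^2
+(8-12\ell)\,a\,(3g^2+g'^2)\nn
&\hspace{2cm}+\Big(6\ell-\frac32\Big)g^4+(6\ell-3)g^2g'^2
+\Big(\frac{41}{2}-10\ell\Big)g'^4\Big],\nn
\delta_3m_{H_1}^2={}&-\kappa^3a|B_N|^2(3g^4+g'^4).
\label{three}
\end{align}
The strong coupling has canceled. Equations (\ref{mH2})--(\ref{dB}), together with
Eq.~(\ref{three}) at $\ell=0$, contain every term listed in Eq.~(\ref{counting}).

\section{The $\mu$ Term and Electroweak Symmetry Breaking}

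To show the sizes involved, we insert round values close to those of
Ref.~\cite{KKMY}. At $Q=M_R$ we take $a=1/4$, $t=1/3$, $e=0$, $g^2=1/2$ and
$g'^2=1/4$. For the soft terms we take $B_N=500$ TeV, $A_\nu=0.3$ TeV, gaugino
masses of $0.4$ TeV and scalar masses of 1 TeV. Equations (\ref{mH2}) and
(\ref{three}) give
\begin{equation}
\begin{array}{c|cc|ccc}
{\rm term}&\ \kappa mB_N\ &\ \kappa^2|B_N|^2\ &\ \kappa m^2\ &\ \kappa^2mB_N\ &
\ \kappa^3|B_N|^2\\ \hline
\delta m_{H_2}^2\ [{\rm TeV}^2]&+0.475&-1.880&-0.002&-0.006&+0.042
\end{array}
\end{equation}
The sum is $-1.37\ {\rm TeV}^2$, whereas Eq.~(\ref{old}) gives
$+0.48\ {\rm TeV}^2$. The change of sign is due to the known LO two-loop term. The
NLO correction is dominated by the new three-loop term. It is about $2\%$ of the
LO result, so the expansion is under control at this point. It is nevertheless
about eight times $m_Z^2/2$.

For large $\tan\beta$ the minimization condition is
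$|\mu|^2\simeq-\bar m_{H_2}^2-m_Z^2/2$ at the scale $Q_S$ of the superpartners.
The value of $\bar m_{H_2}^2$ there also depends on the stop thresholds. At LO,
Eqs.~(\ref{zH2}) and (\ref{zrest}) give
\begin{equation}
\delta(m_q^2+m_u^2)=-3\kappa^2at|B_N|^2,\qquad \delta A_t=\kappa aB_N .
\end{equation}
Let $\sigma_t=m_q^2+m_u^2+m_{H_2}^2$ and
$1-\rho=\exp(-6\kappa\int_{Q_S}^{M_R}\bar t\,d\ln Q^2)$. Apart from terms with
gaugino masses, the one-loop MSSM RGEs have the standard solution \cite{ILM}
\begin{equation}
\sigma_t(Q_S)=(1-\rho)\,\sigma_t(M_R)-\rho(1-\rho)|A_t(M_R)|^2 .
\end{equation}
The mass $m_{H_2}^2$ changes by half as much as $\sigma_t$. The hypercharge trace
of the scalar masses is not shifted at LO. Thus the part of $|\mu|^2$ quadratic in
$B_N$ is, at LO,
\begin{equation}
\delta|\mu|^2=-\tfrac12\kappa^2a|B_N|^2
\left[(2-\rho)(4a-3g^2-g'^2)+3\rho t-\rho(1-\rho)a\right].
\end{equation}
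For $\rho=2/3$ and the gauge and top couplings above, it lowers $|\mu|$ only if
$a>15/46$, that is $Y_\nu\gtrsim0.57$. The relation between $B_N$ and the Higgsino
fraction of the lightest neutralino therefore cannot be inferred from
Eq.~(\ref{old}) alone.

\section{Conclusion and Discussion}

We have obtained the two-loop threshold corrections to the Higgs bilinear terms,
the scalar masses and the trilinear couplings in the SUSY type I seesaw model, for
general flavor structure and CP phases. The dependence on the ratios of the
Majorana masses is elementary apart from one function, Eq.~(\ref{psi}). A finite
FI term has to be added to what the wave functions give. For one generation we
have also derived the three-loop $|B_N|^2$ term, which completes the Higgs
bilinear terms at NLO for large $B_N$.

The calculation has three limitations. All RH neutrinos are removed at one scale,
so logarithms of their mass ratios are included through two loops but are not
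resummed. The three-loop term has been evaluated only for one generation and
$Y_b=Y_\tau=0$. Finally, we have not computed spectra or relic abundances. The
formulas given here are boundary conditions for such a study.

\appendix

\section{Loop integrals}

We set $Q=1$ and use
\begin{gather}
\int_l\frac{1}{(l^2)^\alpha[(k+l)^2]^\beta}
=\cG(\alpha,\beta)\,(k^2)^{2-\ep-\alpha-\beta},\nn
\cG(\alpha,\beta)=e^{\gamma_E\ep}\,
\frac{\Gamma(2-\ep-\alpha)\Gamma(2-\ep-\beta)\Gamma(\alpha+\beta-2+\ep)}
{\Gamma(\alpha)\Gamma(\beta)\Gamma(4-2\ep-\alpha-\beta)},\nn
\int_k\frac{(k^2)^{-\alpha}}{k^2+x}=e^{\gamma_E\ep}\,
\frac{\Gamma(2-\ep-\alpha)\Gamma(\alpha+\ep-1)}{\Gamma(2-\ep)}\,x^{1-\ep-\alpha}.
\label{basic}
\end{gather}
In particular $\cG(2,1)=-(1-2\ep)\cG(1,1)$ and $\cG(2,2)=2(1+\ep)\cG(2,1)$.
Integrating over the massless loop first, we find
\begin{gather}
b=\frac{e^{\gamma_E\ep}\Gamma(1+\ep)}{\ep(1-\ep)}\,e^{-\ep\ell},\qquad
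\tilde J=-(1-2\ep)J,\nn
J=\frac{e^{2\gamma_E\ep}\Gamma(1+\ep)\Gamma(1-\ep)\Gamma(1+2\ep)}
{2\ep^2(1-\ep)(1-2\ep)}\,e^{-2\ep\ell}.
\label{exact}
\end{gather}
The expansions
\begin{align}
b&=\frac1\ep+1-\ell+\ep\Big(1-\ell+\frac{\ell^2}{2}+\frac{\pi^2}{12}\Big)+O(\ep^2),\nn
J&=\frac1{2\ep^2}+\frac{3-2\ell}{2\ep}+\frac72-3\ell+\ell^2+\frac{\pi^2}{4}+O(\ep)
\end{align}
lead to Eq.~(\ref{poles}).

In four dimensions the angular average of $1/(k+l)^2$ is $1/\max(k^2,l^2)$. Hence
\begin{gather}
U_{ij}=\int_0^\infty\!\!\int_0^\infty
\frac{ds\,ds'}{(s+x_i)(s'+x_j)\max(s,s')}
=\frac{\varphi(x_i/x_j)}{x_i}+\frac{\varphi(x_j/x_i)}{x_j},\nn
\varphi(w)=\int_0^\infty ds\,\frac{\ln(1+ws)}{s(1+s)} .
\end{gather}
Since $\varphi(0)=0$ and $\varphi'(w)=\ln w/(w-1)$, we have
$\varphi(w)=\pi^2/6-{\rm Li}_2(1-w)$. This gives Eq.~(\ref{psi}).

\section{The gauge contribution in components}

Keep one gaugino mass $M_\lambda$ as the only soft term. The
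$\theta^2\bar\theta^2$ component of $G_\lambda$ is $2|M_\lambda|^2G_\lambda$. Thus
Eq.~(\ref{gauge}) is equivalent to an unrenormalized Higgs mass squared
$-2(J-\tilde J)$, in units of $\kappa^2aG_\lambda|M_\lambda|^2$. We compute this
quantity directly in the Wess-Zumino gauge. Only graphs with a gaugino line
contribute.

In terms of the slepton propagator $\Delta_L$ and the lepton propagator
$k\cdot\sigma\,S_L$, the one-loop neutrino graphs are
\begin{equation}
\kappa a\int_k\frac{1+k^2\Delta_L-2k^2S_L}{k^2+x}.
\end{equation}
Let $\Pi_2(k)=\int_l1/[l^4(k+l)^2]$, so that $\int_k\Pi_2/(k^2+x)=\tilde J$. At
order $|M_\lambda|^2$ the gaugino loops give
\begin{align}
k^4\,\delta\Delta_L&=-\kappa G_\lambda|M_\lambda|^2\int_l\frac{2l\cdot(k+l)}{l^4(k+l)^2}
=-\kappa G_\lambda|M_\lambda|^2(\Pi-k^2\Pi_2),\nn
k^4\,\delta S_L&=-\kappa G_\lambda|M_\lambda|^2\int_l\frac{l\cdot k}{l^4(k+l)^2}
=\tfrac12\kappa G_\lambda|M_\lambda|^2(\Pi+k^2\Pi_2).
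\end{align}
They contribute $-(J-\tilde J)$ and $-(J+\tilde J)$, respectively.

The one-loop gaugino-Higgsino graph is
$2\kappa G_\lambda|M_\lambda|^2\int_kS_H/k^2$. The neutrino loops change the
Higgsino propagator by $\delta S_H=-\kappa a\Pi(k;x)/k^2$. This contributes
$-2\tilde J$.

Finally, a Higgs background $v$ mixes the gaugino with the Higgsino, and the RH
neutrino with the lepton. Consider the vacuum graph made of these two mixed
propagators and one slepton line. For vertices $y_1,y_2$ and mixing masses
$m_1,m_2$, it equals $2y_1y_2m_1^*m_2^*$ times the scalar sunset integral, plus
its conjugate \cite{Martin}. Here $y_1y_2m_1^*m_2^*=-aG_\lambda|v|^2$, so the
graph is
\begin{equation}
-4\kappa^2aG_\lambda|v|^2\int_k\frac{\Pi(k;x)}{k^2+|M_\lambda|^2}.
\end{equation}
It contributes $+4\tilde J$. The four contributions add up to $-2(J-\tilde J)$, in
agreement with Eq.~(\ref{gauge}) for all $\ep$.

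\section{The Fayet-Iliopoulos term}

A constant hypercharge auxiliary field $D$ shifts each scalar mass squared by
$2y_\Phi\chi$, where $\chi=-g'D/2$. The FI term is read off from the part of the
vacuum energy which is linear in $\chi$.

\subsection{Two loops}

The one-loop graph of $N$ does not depend on $\chi$. Let
$A(x)=\int_k1/(k^2+x)$, and let $I(x,y,w)$ be the scalar sunset integral with
squared masses $x,y,w$. Take one doublet component, with scalar masses squared
$x_L$ and $x_H$. The quartic, cubic and fermionic two-loop graphs \cite{Martin}
sum to
\begin{align}
V=\kappa^2a\big[&A(x_L)A(x_H)-xI(x,x_L,x_H)+(x-x_L)I(x,x_L,0)\nn
&+(x-x_H)I(x,x_H,0)-xI(x,0,0)\big].
\end{align}
We expand in $x_L$ and $x_H$ under the integral. The first order depends only on
$x_L+x_H$, which is independent of $\chi$. Appendix A gives
$\partial I/\partial x_L=-\tilde J$ and
$x\,\partial^2I/\partial x_L\partial x_H=-2(1+\ep)\tilde J$. The second order is
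therefore
\begin{equation}
V=\kappa^2a\tilde J\left[(x_L+x_H)^2+2\ep\,x_Lx_H\right],\qquad
2\ep\tilde J=-\frac1\ep+2\ell-1+O(\ep).
\end{equation}

No other term is linear in $\chi$. Terms with $T_\nu$, $F$ or $m_N^2$ cancel
between the two doublet lines, which have opposite hypercharges. The term with
$|\mu|^2$ is supersymmetric and vanishes by the non-renormalization theorem
\cite{FI}. The one-loop MSSM counterterm is proportional to
$\sum y_\Phi\bar m_\Phi^2$. This trace has no one-loop threshold for any $\ep$,
since $\Tr\ln\zeta_L=\ln\zeta_{H_2}$ at that order.

We put $x_L=m_L^2-\chi$ and $x_H=m_{H_2}^2+\chi$, remove the pole with the
two-loop counterterm, and sum over doublet components and flavors. The linear term
is $-g'\xi D$, with $\xi$ given by Eq.~(\ref{xi}). The quadratic term corrects the
coefficient of $D^2/2$. The same calculation applies to the neutral $SU(2)$
auxiliary field, so
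\begin{equation}
\frac1{\bar g'^2}-\frac1{g'^2}=\frac1{\bar g^2}-\frac1{g^2}
=\kappa^2\sum_ih_{ii}(2\ell_i-1).
\label{gthr}
\end{equation}
The $Q$ dependence of Eqs.~(\ref{xi}) and (\ref{gthr}) agrees with the neutrino
contributions to the two-loop RGEs \cite{MV}.

\subsection{The three-loop term proportional to $|B_N|^2$}

We take one generation and $Y_b=Y_\tau=0$. Graphs of order $a^2$ and $aG$ are
symmetric under $L\leftrightarrow H_2$, $\chi\to-\chi$. Only the order $at$ can
contribute. There the top sector dresses the propagators of $H_2$, and the two
squark masses squared are shifted by $-\chi$ in total. To first order in $\chi$,
and in units of $3\kappa t\,\Pi(k)$, the corrections to the scalar, auxiliary and
fermion propagators are
\begin{equation}
\delta\Delta_H=-\frac1{k^2}+\frac{2\chi}{k^4},\qquad
\delta\Delta^F_H=1-\frac{(1-2\ep)\chi}{k^2},\qquad
\delta S_H=-\frac1{k^2}+\frac{(1-\ep)\chi}{k^4}.
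\end{equation}
For the lepton, $\Delta_L=1/k^2+\chi/k^4$, $\Delta_L^F=-1$ and $S_L=1/k^2$.

The sneutrino couples to the lowest and to the $F$ component of $L\cdot H_2$. With
momentum $k$ on the $H_2$ line and $k+p$ on the $L$ line, their correlators per
doublet component are
\begin{equation}
C=\kappa\int_k\Delta_H\Delta_L,\qquad
C_F=\kappa\int_k\left[\Delta_H^F\Delta_L+\Delta_H\Delta_L^F
+2k\cdot(k+p)S_HS_L\right].
\end{equation}
In units of $3\kappa^2t\chi\,\cG(1,1)(p^2)^{-2\ep}$, their terms of order $t\chi$
are
\begin{align}
p^2C&=2\cG(2+\ep,1)-\cG(1+\ep,2)=\frac{\Lambda}{1+\ep},\nn
C_F&=\cG(\ep,2)+\ep\,\cG(1+\ep,1)-(1-\ep)\cG(2+\ep,1)=-\frac{\Lambda}{1+\ep},
\end{align}
where $\Lambda=-\ep\,\cG(1+\ep,2)=1+O(\ep^2)$.

The $|B_N|^2$ term of the sneutrino propagator is $x|B_N|^2/(p^2+x)^3$. Using
$x(x-p^2)/(p^2+x)^3=\partial_\ell^2(p^2+x)^{-1}$ and Eq.~(\ref{basic}), we find
\begin{equation}
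V=-2\kappa a|B_N|^2\int_p\frac{x\,(C_F+xC)}{(p^2+x)^3}
=-18\,\kappa^3at\chi|B_N|^2+O(\ep).
\label{V3}
\end{equation}
The counterterm of order $t$ in the seesaw model only rescales the two-loop graph,
whose $\chi|B_N|^2$ term vanishes.

To obtain $\xi$ we must subtract the vacuum counterterm of the MSSM. A Yukawa
vertex $y$ with scalar masses $m_1,m_2,m_3$ and massless fermions gives the
two-loop vacuum energy
$\kappa^2|y|^2[\sum_{n<n'}A(m_n^2)A(m_{n'}^2)+\sum_nm_n^4J(m_n^2)]$. By
Eq.~(\ref{poles}), the counterterm through two loops is
\begin{equation}
V_{\rm ct}=\frac{\kappa}{2\ep}\sum_\Phi m_\Phi^4+\kappa^2\sum_{\rm vertices}|y|^2
\Big[\frac{1}{2\ep^2}\Big(\sum_nm_n^2\Big)^2-\frac{1}{2\ep}\sum_nm_n^4\Big].
\end{equation}
It is evaluated at $m_\Phi^2=\bar m_\Phi^2+2y_\Phi\chi$, with the thresholds kept
to order $\ep$. There are two contributions.

First, at order $at$ we have $\sum y_\Phi\ln\zeta_\Phi=3\kappa^2at(J+\tilde J)$ up
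to pure poles. By Eq.~(\ref{exact}), this gives
$\sum y_\Phi\bar m_\Phi^2=-12\ep\kappa^2at|B_N|^2$. The one-loop counterterm
therefore contributes $-24\kappa^3at\chi|B_N|^2$.

Second, the one-loop threshold contains
$\bar m_{H_2}^2=-\kappa a|B_N|^2\partial_\ell^2b=-\ep\kappa a|B_N|^2+O(\ep^2)$.
The six top vertices in the two-loop counterterm then contribute
$+6\kappa^3at\chi|B_N|^2$.

The sum of the two equals Eq.~(\ref{V3}). Hence $\xi$ has no term of order
$\kappa^3|B_N|^2$.

\begin{thebibliography}{99}
\bibitem{seesaw} P.~Minkowski, Phys. Lett. B {\bf 67}, 421 (1977);
T.~Yanagida, in {\it Proceedings of the Workshop on the Unified Theory and the
Baryon Number in the Universe} (KEK, 1979); M.~Gell-Mann, P.~Ramond and
R.~Slansky, in {\it Supergravity} (North-Holland, 1979).
\bibitem{Farzan} Y.~Farzan, Phys. Rev. D {\bf 69}, 073009 (2004)
[hep-ph/0310055]; hep-ph/0411358.
\bibitem{KKMY} S.~K.~Kang, A.~Kato, T.~Morozumi and N.~Yokozaki,
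Phys. Rev. D {\bf 81}, 016011 (2010) [arXiv:0909.2484].
\bibitem{GPS} G.~F.~Giudice, P.~Paradisi and A.~Strumia, arXiv:1003.2388.
\bibitem{KMY} S.~K.~Kang, T.~Morozumi and N.~Yokozaki, arXiv:1005.1354.
\bibitem{AC} S.~Antusch and E.~Cazzato, JHEP {\bf 12}, 066 (2015)
[arXiv:1509.05604].
\bibitem{GR} G.~F.~Giudice and R.~Rattazzi, Nucl. Phys. B {\bf 511}, 25 (1998)
[hep-ph/9706540].
\bibitem{CP} Z.~Chacko and E.~Pont\'on, hep-ph/0112190.
\bibitem{MNY} H.~Matsuura, H.~Nakano and K.~Yoshioka, hep-ph/0612348.
\bibitem{ES} J.~A.~Evans and D.~Shih, arXiv:1303.0228.
\bibitem{KMS} H.~D.~Kim, D.~Y.~Mo and M.-S.~Seo, arXiv:1211.6479.
\bibitem{NN} S.~Groot Nibbelink and T.~S.~Nyawelo, hep-th/0511004.
\bibitem{Yamada} Y.~Yamada, Phys. Rev. D {\bf 50}, 3537 (1994) [hep-ph/9401241].
\bibitem{AGLR} N.~Arkani-Hamed, G.~F.~Giudice, M.~A.~Luty and R.~Rattazzi,
Phys. Rev. D {\bf 58}, 115005 (1998) [hep-ph/9803290].
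\bibitem{CKS} K.~G.~Chetyrkin, B.~A.~Kniehl and M.~Steinhauser,
Nucl. Phys. B {\bf 510}, 61 (1998) [hep-ph/9708255].
\bibitem{GSR} M.~T.~Grisaru, W.~Siegel and M.~Ro\v{c}ek,
Nucl. Phys. B {\bf 159}, 429 (1979).
\bibitem{DRp} I.~Jack, D.~R.~T.~Jones, S.~P.~Martin, M.~T.~Vaughn and Y.~Yamada,
Phys. Rev. D {\bf 50}, 5481 (1994) [hep-ph/9407291].
\bibitem{MV} S.~P.~Martin and M.~T.~Vaughn, Phys. Rev. D {\bf 50}, 2282 (1994)
[hep-ph/9311340].
\bibitem{ILM} L.~E.~Ib\'a\~nez, C.~L\'opez and C.~Mu\~noz,
Nucl. Phys. B {\bf 256}, 218 (1985).
\bibitem{Martin} S.~P.~Martin, Phys. Rev. D {\bf 65}, 116003 (2002)
[hep-ph/0111209].
\bibitem{FI} W.~Fischler, H.~P.~Nilles, J.~Polchinski, S.~Raby and L.~Susskind,
Phys. Rev. Lett. {\bf 47}, 757 (1981).
\end{thebibliography}

\end{document}
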